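\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A Short Proof of the Boyd-Carr Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyd and Carr conjectured that, for symmetric costs obeying the triangle inequality, an optimal 2-matching costs at most $10/9$ times the value of the subtour LP for the traveling salesman problem. Schalekamp, Williamson, and van Zuylen proved this using a polyhedral description of graphical 2-matchings and a case analysis of its constraints.

We give a proof of about one page whose only outside ingredient is Edmonds' description of the 2-matching polytope. From an LP solution $x$ we build a weighted sum of triangles $t$ of at most $4/3$ times its cost, and we observe that $\frac23x+\frac13t$ lies in that polytope. The same argument gives the known bounds for fractional 2-matchings: $4/3$ in general, and $10/9$ for half-integral ones with no cut edge.
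\end{abstract}

\section{Introduction}

An instance of the metric traveling salesman problem (TSP) consists of a complete graph $G=(V,E)$ on $n\ge3$ vertices and symmetric edge costs satisfying $c(j,k)\le c(i,j)+c(i,k)$ for all $i,j,k$. The task is to find a cheapest Hamiltonian cycle. All costs in this paper are of this kind.

The standard lower bound for the problem is the \emph{subtour LP} of Dantzig, Fulkerson, and Johnson~\cite{DFJ}. Write $\delta(S)$ for the set of edges joining $S$ to $V\setminus S$, write $x(A)=\sum_{e\in A}x(e)$ for $A\subseteq E$, and write $c\cdot x=\sum_{e\in E}c(e)x(e)$. The LP minimizes $c\cdot x$ subject to
\begin{align}
x(\delta(i))&=2 &&\forall i\in V, \label{degree}\\
x(\delta(S))&\ge2 &&\forall S\subset V,\ S\ne\emptyset,\ S\ne V, \label{subtour}\\
0\le x(e)&\le1 &&\forall e\in E. \label{bounds}
\end{align}
(The constraints~(\ref{subtour}) in which one side of the cut has at most two vertices follow from (\ref{degree}) and~(\ref{bounds}), and are often left out.) Wolsey~\cite{Wolsey} showed that the integrality gap of this LP is at most $\frac32$, and Karlin, Klein, and Oveis Gharan~\cite{KKO} lowered the bound by a small constant. The gap is at least $\frac43$, and a long-standing conjecture says that this is its true value.

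A more tractable question compares the LP with 2-matchings in place of tours. A \emph{2-matching}, or 2-factor, is a collection of vertex-disjoint cycles, each of length at least three, that covers $V$. Equivalently, it is an integer solution of (\ref{degree}) and~(\ref{bounds}). We call any real solution of (\ref{degree}) and~(\ref{bounds}) a \emph{fractional 2-matching}. Boyd and Carr~\cite{BC99} proved that an optimal 2-matching costs at most $\frac43$ times as much as a fractional one. They later conjectured the following statement and proved it for certain half-integral LP solutions~\cite{BC11}.

\begin{theorem}[Schalekamp, Williamson, and van Zuylen~\cite{SWvZ}]\label{thm:main}
For every feasible solution $x$ of the subtour LP, there is a 2-matching of cost at most $\frac{10}9\,c\cdot x$.
\end{theorem}

The constant is known to be best possible~\cite{BC11,SWvZ}. Join two triangles by three disjoint paths of two edges each, and give cost 1 to the edges of this graph and cost 2 to all other pairs. Values $\frac12$ on the triangles and 1 on the paths give an LP solution of cost 9. A 2-matching of cost 9 would contain all three paths and so cross a cut exactly three times, which is impossible.

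Earlier, Goemans~\cite{Goemans} had obtained the same constant for a related problem. He showed that if $x\ge0$ satisfies~(\ref{subtour}), then $\frac{10}9x$ satisfies the comb inequalities, which include the blossom inequalities of the 2-matching polytope. This does not give Theorem~\ref{thm:main}, because scaling destroys the degree constraints~(\ref{degree}).

The proof in~\cite{SWvZ} avoids this obstacle by using \emph{graphical} 2-matchings, which may have doubled edges and vertices of degree four, and which can be shortcut to 2-matchings. It adds an optional copy of every vertex and derives a polyhedral description of 2-matchings with optional vertices. It then checks that a lifted version of $x$ satisfies this description, by sorting edges into five types and applying a charging argument. A separate gadget construction in the same paper gives the bound $\frac{10}9$ relative to a basic fractional 2-matching with no cut edge. Qian et al.~\cite{QSWvZ} have another proof for costs in $\{1,2\}$. We know of no other proof for general metric costs.

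Our contribution is a proof of Theorem~\ref{thm:main} that needs no auxiliary graph, new polytope, or charging argument. At each vertex we choose two incident edges at random according to $x$, and close them into a triangle. One third of the expected sum of these triangles is a fractional 2-matching $t$ of cost at most $\frac43\,c\cdot x$. Because a triangle crosses a cut in two adjacent edges or not at all, $t$ satisfies the blossom inequalities with room to spare. This room lets us mix $t$ with $x$, and the constant arises as
\[
\tfrac{10}9=\tfrac23\cdot1+\tfrac13\cdot\tfrac43 .
\]

Some of the ideas come from earlier work. The plan of exhibiting a cheap point in a matching polytope, and of treating blossom inequalities with one tooth separately from those with three or more, is that of~\cite{SWvZ}. Replacing two edges at a vertex by the third side of their triangle is the classical splitting-off operation~\cite{Lovasz}, which Goemans and Bertsimas~\cite{GB} used to enforce degree constraints in the subtour LP. In fact, our point $\frac23x+\frac13t$ can be obtained from the lifted point of~\cite{SWvZ} by splitting off all the optional vertices. What we add is to do this shortcutting before rounding, and to regroup the result into triangles, which removes the case analysis.

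Section~\ref{sec:prelims} recalls Edmonds' theorem. Section~\ref{sec:gap} constructs $t$ and rederives the $\frac43$ bound. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} together with the result for fractional 2-matchings with no cut edge. Section~\ref{sec:conc} ends with an extension and a question.

\section{Preliminaries}\label{sec:prelims}

For $S\subseteq V$, $F\subseteq\delta(S)$, and $y\in\mathbb R^E$, let
\[
B_{S,F}(y)\;=\;y(\delta(S)\setminus F)+\sum_{e\in F}\bigl(1-y(e)\bigr)\;=\;y(\delta(S))-2y(F)+|F| .
\]
This is an affine function of $y$. The first expression shows that it is nonnegative whenever $y$ satisfies~(\ref{bounds}).

We use the following textbook theorem; see Schrijver~\cite[Section 30.7]{Schrijver}. As usual, a \emph{matching} is a set of edges no two of which share an endpoint.

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
A fractional 2-matching $y$ is a convex combination of incidence vectors of 2-matchings if and only if it satisfies the blossom inequalities
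\begin{equation}\label{blossom}
B_{S,F}(y)\ge1\qquad\forall S\subseteq V,\ F\subseteq\delta(S),\ F\text{ a matching},\ |F|\text{ odd}.
\end{equation}
\end{theorem}

In particular, if a fractional 2-matching $y$ satisfies~(\ref{blossom}), then some 2-matching costs at most $c\cdot y$. The edges of $F$ are called \emph{teeth}. The theorem is sometimes stated without requiring $F$ to be a matching; Appendix~\ref{sec:app} recalls why the two forms agree.

\section{The 2-matching Integrality Gap via Triangles}\label{sec:gap}

The following lemma contains our only construction.

\begin{lemma}\label{lem:triangles}
For every fractional 2-matching $x$, there is a fractional 2-matching $t$ such that
\begin{itemize}
\item[(i)] $c\cdot t\le\frac43\,c\cdot x$, and
\item[(ii)] $B_{S,F}(t)\ge|F|$ for every $S\subseteq V$ and every matching $F\subseteq\delta(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
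Fix a vertex $i$. The restriction of $x$ to $\delta(i)$ lies in the polytope of vectors with entries in $[0,1]$ that sum to 2. The extreme points of this polytope are integral, since a point with one fractional entry has a second, and value can be shifted between the two in either direction. We can therefore choose a random pair of distinct edges $(i,j),(i,k)$ so that each $e\in\delta(i)$ is in the pair with probability $x(e)$. Let $T_i$ be the triangle $\{(i,j),(i,k),(j,k)\}$. Do this for every $i$, and set
\[
t(e)=\frac13\sum_{i\in V}\Pr[e\in T_i]\qquad\text{for all } e\in E.
\]

\emph{Degrees.} A vertex $v$ always lies on $T_v$, and for $i\ne v$ it lies on $T_i$ with probability $x(i,v)$. The expected number of triangles through $v$ is thus $1+x(\delta(v))=3$. Each has two edges at $v$, so $t(\delta(v))=2$.

\emph{Cost.} By the triangle inequality, $T_i$ costs at most twice as much as its two edges at $i$. Hence
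\[
c\cdot t\;\le\;\frac13\sum_{i\in V}2\sum_{e\in\delta(i)}c(e)x(e)\;=\;\frac43\,c\cdot x .
\]

\emph{Cuts.} Let $F\subseteq\delta(S)$ be a matching. A triangle has zero or two edges in $\delta(S)$, and it has at most one edge in $F$. So $|T_i\cap\delta(S)|\ge2|T_i\cap F|$. Taking expectations and summing over $i$ gives
\begin{equation}\label{cut}
t(\delta(S))\ge2t(F),
\end{equation}
which is (ii).

\emph{Bounds.} Clearly $t\ge0$. For an edge $e$ with endpoint $v$, inequality~(\ref{cut}) with $S=\{v\}$ and $F=\{e\}$ reads $2\ge2t(e)$. Thus $t(e)\le1$.
\end{proof}

By (ii), the vector $t$ satisfies~(\ref{blossom}). Theorem~\ref{thm:edmonds} therefore gives the bound of Boyd and Carr at once.

\begin{corollary}[Boyd and Carr~\cite{BC99}]
For every fractional 2-matching $x$, there is a 2-matching of cost at most $\frac43\,c\cdot x$.
\end{corollary}

\section{Proof of the Boyd-Carr Conjecture}\label{sec:proof}

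We need only a weak consequence of the subtour constraints: no edge carries more than half the value of a cut.

\begin{theorem}\label{thm:general}
Let $x$ be a fractional 2-matching such that
\begin{equation}\label{half}
x(\delta(S))\ge2x(e)\qquad\forall S\subseteq V,\ e\in\delta(S).
\end{equation}
Then there is a 2-matching of cost at most $\frac{10}9\,c\cdot x$.
\end{theorem}

\begin{proof}
Take $t$ from Lemma~\ref{lem:triangles} and let $y=\frac23x+\frac13t$. Then $y$ is a fractional 2-matching, and $c\cdot y\le(\frac23+\frac49)\,c\cdot x=\frac{10}9\,c\cdot x$. By Theorem~\ref{thm:edmonds}, it remains to check~(\ref{blossom}). Let $F\subseteq\delta(S)$ be a matching of odd size. Since $B_{S,F}$ is affine, part (ii) of the lemma gives
\[
B_{S,F}(y)\;\ge\;\tfrac23B_{S,F}(x)+\tfrac13|F| .
\]
If $|F|\ge3$, the right side is at least 1 because $B_{S,F}(x)\ge0$. If $F=\{e\}$, it is at least 1 because $B_{S,F}(x)=x(\delta(S))-2x(e)+1\ge1$ by~(\ref{half}).
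\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x$ is feasible for the subtour LP and $e\in\delta(S)$, then $x(\delta(S))\ge2\ge2x(e)$. So Theorem~\ref{thm:general} applies.
\end{proof}

Theorem~\ref{thm:general} also contains the second main result of~\cite{SWvZ}. That result concerns basic fractional 2-matchings, which are \emph{half-integral}: all their values lie in $\{0,\frac12,1\}$~\cite{Balinski}.

\begin{corollary}[Schalekamp, Williamson, and van Zuylen~\cite{SWvZ}]
If $x$ is a half-integral fractional 2-matching whose support has no cut edge, then there is a 2-matching of cost at most $\frac{10}9\,c\cdot x$.
\end{corollary}

\begin{proof}
We check~(\ref{half}) for $e\in\delta(S)$, and may assume that $x(e)\in\{\frac12,1\}$. Let $E(S)$ be the set of edges with both endpoints in $S$. By~(\ref{degree}), $x(\delta(S))=2|S|-2x(E(S))$, which is an integer. It exceeds $x(e)$ because $e$ is not a cut edge. The smallest integer exceeding $x(e)$ is $2x(e)$.
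\end{proof}

Every 2-matching is also a graphical 2-matching, so these bounds hold as well in the graphical form in which they are stated in~\cite{SWvZ}. They are attained by a minimum-cost 2-matching, which can be computed in polynomial time; the vectors $t$ and $y$ are needed only for the analysis.

\section{Conclusions and an Open Question}\label{sec:conc}

The constants $\frac43$ and $\frac{10}9$ are the first two members of a family. Let $k$ be odd, and suppose that a fractional 2-matching $x$ satisfies every blossom inequality with fewer than $k$ teeth. Then $y=(1-\frac1k)x+\frac1kt$ satisfies all of~(\ref{blossom}): for $|F|<k$ both $x$ and $t$ do, and for $|F|\ge k$ we have $B_{S,F}(y)\ge|F|/k\ge1$. Hence some 2-matching costs at most $(1+\frac1{3k})\,c\cdot x$. Boyd and Carr~\cite{BC11} found the same ratio for a class of half-integral solutions whose fractional cycles all have length $k$.

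Our argument does not show that $y$ satisfies the subtour constraints. It therefore does not settle a question of Goemans~\cite{Goemans}, who asked whether his worst-case bounds persist for metric costs when the degree constraints are imposed. One case of it seems a natural next step. Given a feasible solution $x$ of the subtour LP, is there always a vector of cost at most $\frac{10}9\,c\cdot x$ that satisfies (\ref{degree})--(\ref{blossom}) simultaneously?

\appendix

\section{The Two Forms of the Blossom Inequalities}\label{sec:app}

For readers who know Edmonds' theorem with arbitrary odd sets $F\subseteq\delta(S)$, we recall the standard reason that matchings suffice (compare~\cite{Schrijver,SWvZ}). Suppose that a fractional 2-matching $y$ has $B_{S,F}(y)<1$ for some odd $F\subseteq\delta(S)$, and choose such a pair with $|F|$ minimum. We show that $F$ is a matching.

If a vertex $v$ met three or more edges of $F$, these edges alone would contribute at least $3-y(\delta(v))=1$ to $B_{S,F}(y)$. If $v$ met exactly two edges $e,f$ of $F$, we could move $v$ to the other side of the cut and delete $e,f$ from $F$. This removes the terms $(1-y(e))+(1-y(f))=y(\delta(v)\setminus\{e,f\})$ and adds only terms $y(g)$ with $g\in\delta(v)\setminus\{e,f\}$. The new pair would then also violate its inequality, contradicting the minimality of $|F|$.

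\end{document}
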